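\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\tw}{\mathrm{tw}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\title{Longest cycles in partial $k$-trees:\\ $k-2$ vertices suffice, and linearly many are needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for $k\ge 3$, some $k-2$ vertices meet all longest cycles of a 2-connected partial $k$-tree. The case $k=4$ was conjectured by Guti\'errez. The bound is attained for $k=3,4,5$, and in general it is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

Any two longest cycles of a 2-connected graph meet, yet in the Petersen graph no vertex lies on all of them. One therefore asks for the minimum size $\lct(G)$ of a vertex set that meets every longest cycle of $G$. Let $\lambda(k)$ be the maximum of $\lct(G)$ over all 2-connected partial $k$-trees, that is, 2-connected graphs of treewidth at most $k$.

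Rautenbach and Sereni \cite{RS} observed that $\lambda(k)\le k+1$, and Guti\'errez \cite{Gk} improved this to $\lambda(k)\le k-1$. He also proved that $\lambda(3)=1$ \cite{G3}, and conjectured in both papers that $\lambda(4)=2$. In the other direction, Gr\"unbaum \cite{Gr} found a graph in which any two vertices are missed by a longest cycle. Recently, Wang and Zhao \cite{WZ} constructed $n$-vertex graphs with $\lct=\Omega(\log n)$, which give $\lambda(k)=\Omega(\log k)$. In this paper we prove the conjecture and determine the order of growth of $\lambda$. We show that
\[
\frac{k}{16}-6<\lambda(k)\le k-2\quad\text{for all }k\ge 3,\qquad \lambda(4)=2,\qquad \lambda(5)=3 .
\]

Sections~\ref{s:paths} and~\ref{s:pieces} collect facts on cycles and on tree decompositions. In Section~\ref{s:main} we state two main lemmas and deduce the upper bound (Theorem~\ref{t:upper}). These lemmas are proved in Section~\ref{s:lemmas}, with the help of auxiliary results from Section~\ref{s:aux}. Section~\ref{s:lower}, which can be read independently, gives the lower bounds (Theorems~\ref{t:small} and~\ref{t:linear}). Section~\ref{s:end} contains final remarks. All graphs are finite and simple unless called multigraphs, and undefined notation follows \cite{D}.

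\section{Paths and Cycles}\label{s:paths}

We write $|P|$ for the number of edges of a path $P$, and $L$ for the length of a longest cycle of $G$. For $K\subseteq V(G)$, the set of vertices outside $K$ with a neighbor in $K$ is $N(K)$. A path is \emph{through} $K$ if it has internal vertices and all of them lie in $K$. If a cycle has at least two vertices in a set $X$, they cut it into paths, called its \emph{$X$-parts}. We freely use the well-known fact that two longest cycles of a 2-connected graph share at least two vertices (see \cite{Gk} for a proof). The following reroutings are standard.

\begin{proposition}\label{p:fork}
Let $G[K]$ be connected, and let $u,v,w$ be distinct vertices outside $K$.
\begin{itemize}
\item[(a)] If a $u$--$v$ path $P$ meets $K$ and $w\in N(K)\setminus V(P)$, then $P\cup G[K\cup\{w\}]$ contains a $u$--$w$ path and a $v$--$w$ path of total length greater than $|P|$.
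\item[(b)] If a $u$--$w$ path $P$ and a $v$--$w$ path $P'$ share only $w$ and both meet $K$, then $P\cup P'\cup G[K]$ contains a $u$--$w$ path and a $v$--$w$ path of total length greater than $|P|+|P'|$.
\end{itemize}
\end{proposition}
\begin{proof}
For (a), let $R$ be a shortest path in $G[K\cup\{w\}]$ from $w$ to a vertex $p$ of $P$, and take $uPpRw$ and $vPpRw$. For (b), let $R$ be a shortest path in $G[K]$ from a vertex $p$ of $P$ to a vertex $p'$ of $P'$, and take $uPpRp'P'w$ and $vP'p'RpPw$.
\end{proof}

\begin{proposition}\label{p:half}
Let $G$ be 2-connected with $\lct(G)\ge3$. If $P$ is a subpath of a longest cycle and $|P|\ge L/2$, then every longest cycle contains an internal vertex of $P$.
\end{proposition}
\begin{proof}
Suppose that a longest cycle $C$ does not. Extend $P$ along its own cycle to a path $P_1$ that meets $C$ exactly in its two ends $u,v$. Let $P_2,P_3$ be the $\{u,v\}$-parts of $C$. Each of them forms a cycle with $P_1$, so all three paths have length $L/2$, and any two of them form a longest cycle. Hence a longest cycle avoiding $u$ and $v$ meets at least two of the three paths. It therefore contains a path $R$ that joins the interiors of two of them and is otherwise disjoint from all three. Crossing over along $R$ in the two possible ways gives two $u$--$v$ paths of total length $L+2|R|$. The longer one, together with the third $P_i$, is a cycle longer than $L$.
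\end{proof}

\section{Tree Decompositions and Pieces}\label{s:pieces}

A graph of treewidth $k$ has a \emph{full} tree decomposition, in which every bag has $k+1$ vertices and adjacent bags share $k$ vertices \cite[Lemma~8]{B}. Until the end of Section~\ref{s:aux}, we fix a 2-connected graph $G$ of treewidth $k\ge4$ with such a decomposition. Aiming at a contradiction, we assume that
\begin{equation}\label{e:avoid}
\text{every set of at most $k-2$ vertices is missed by some longest cycle.}
\end{equation}
In particular, Proposition~\ref{p:half} applies. A \emph{piece} is the vertex set of a component of $G-X$, for some bag $X$.

\begin{proposition}\label{p:piece}
Every piece $K$ satisfies $|N(K)|\le k$, and some bag contains $N(K)$ and exactly one vertex of $K$.
\end{proposition}
\begin{proof}
Let $K$ be a component of $G-X$. The bags meeting $K$ form a subtree that does not contain $X$. Let $X'$ be its bag closest to $X$, and let $X''$ be the neighbor of $X'$ towards $X$. Then $N(K)\subseteq X'\cap X''$, and the unique vertex of $X'\setminus X''$ is the only vertex of $K$ in $X'$.
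\end{proof}

If $|N(K)|=k$, this bag has the form $N(K)\cup\{f\}$ with $f\in K$. Thus the components of $K-f$, and all components of $G-N(K)$, are pieces.

The \emph{bridges} of a bag $X$ are the components of $G-X$, each with its edges to $X$, and the edges with both ends in $X$. For an edge $K$, we let $N(K)$ be its set of ends. By Proposition~\ref{p:piece}, no bridge has $N(K)=X$. A path or cycle \emph{uses} a bridge if it has an edge in it. For distinct $u,v\in N(K)$, let $d_K(u,v)$ be the maximum length of a $u$--$v$ path through $K$, or $1$ if $K$ is an edge. By Proposition~\ref{p:fork}(a),
\begin{equation}\label{e:tri}
d_K(u,w)+d_K(v,w)>d_K(u,v)\qquad\text{for distinct }u,v,w\in N(K).
\end{equation}

A piece is \emph{essential} if it meets every longest cycle. A \emph{neck} is a pair $(D,B)$ of distinct essential pieces such that $N(D)=N(B)$ and this set has $k$ vertices.

\begin{proposition}\label{p:neck}
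\begin{itemize}
\item[(a)] If $D$ and $B$ are disjoint, nonadjacent essential pieces, then $|N(D)|=|N(B)|=k$.
\item[(b)] If $(D,B)$ is a neck and $u,v\in N(D)$ are distinct, then $d_D(u,v)+d_B(u,v)=L$, and every $u$--$v$ path in $G-B$ has length at most $d_D(u,v)$.
\end{itemize}
\end{proposition}
\begin{proof}
If $|N(D)|<k$, then by \eqref{e:avoid} some longest cycle has at most one vertex in $N(D)$, so it cannot meet both $D$ and $B$. This proves (a). For (b), a longest cycle avoiding $N(D)\setminus\{u,v\}$ consists of a $u$--$v$ path through $D$ and one through $B$. Moreover, every $u$--$v$ path in $G-B$ forms a cycle with every $u$--$v$ path through $B$.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

A symmetric function $d$ on the pairs of a set $Z$ is \emph{split} if there is a partition $Z=Z_1\cup Z_2$ with $|Z_1|,|Z_2|\ge2$ such that
\[
d(a,b)+d(y,z)<d(a,y)+d(b,z)=d(a,z)+d(b,y)
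\]
for all distinct $a,b\in Z_1$ and all distinct $y,z\in Z_2$. This is the pattern, familiar from the four-point condition \cite{Bu}, of the distances across an inner edge of a tree. The two main lemmas are proved in Section~\ref{s:lemmas}, under assumption \eqref{e:avoid}.

\begin{lemma}\label{l:center}
For every bag $X$, some component of $G-X$ is essential.
\end{lemma}

\begin{lemma}\label{l:split}
For every neck $(D,B)$, the function $d_D$ is split.
\end{lemma}

\begin{theorem}\label{t:upper}
If $k\ge3$ and $G$ is a 2-connected partial $k$-tree, then $\lct(G)\le k-2$.
\end{theorem}
\begin{proof}
If $\tw(G)\le3$, then $\lct(G)=1$ by the main theorem of \cite{G3}. So we may suppose that $\tw(G)=k\ge4$ and that \eqref{e:avoid} holds.

By Lemma~\ref{l:center} there are essential pieces. Let $D$ be a smallest one, and let $X\supseteq N(D)$ be a bag with $X\cap D=\{f\}$. Let $B$ be an essential component of $G-X$. By minimality $B$ is not contained in $D$, so it is disjoint from $D$ and nonadjacent to it. By Proposition~\ref{p:neck}(a), $N(D)=N(B)=X\setminus\{f\}$. Thus $(D,B)$ and $(B,D)$ are necks.

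By Lemma~\ref{l:split}, $d_D$ and $d_B$ are split, say by $(Z_1,Z_2)$ and $(Z_1',Z_2')$. Some four vertices are divided into two pairs by each of these partitions. Indeed, if all four sets $Z_i\cap Z_j'$ are nonempty, take one vertex from each. If, say, $Z_1\cap Z_2'=\emptyset$, take two vertices from $Z_1$ and two from $Z_2'$.

Consider the three perfect matchings on these four vertices. The smallest of their $d_D$-weights is attained once and the largest twice. Since $d_B=L-d_D$, the smallest of their $d_B$-weights is attained twice. This contradicts the fact that $d_B$ is split.
\end{proof}

\section{Proof of the main lemmas}\label{s:lemmas}

\begin{proof}[Proof of Lemma~\ref{l:split}]
We use induction on $|D|$. Let $N(D)\cup\{f\}$ be a bag with $f\in D$. If no component of $D-f$ is essential, apply Lemma~\ref{l:cap}. If some component $D'$ is essential, then by Lemma~\ref{l:step} it belongs to a neck. So $d_{D'}$ is split by induction, and $d_D$ is split by the same lemma.
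\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:center}]
Suppose that no component of $G-X$ is essential. Parts and bridges refer to $X$. By Proposition~\ref{p:half}, a subpath of a longest cycle with no internal vertex in $X$ is shorter than $L/2$. Hence every longest cycle has at least three vertices in $X$. By \eqref{e:avoid}, for every triple $Y\subseteq X$ some longest cycle meets $X$ exactly in $Y$. We call it a \emph{$Y$-cycle}. Each of its parts is shorter than $L/2$, so any two of them form a path longer than $L/2$.

\begin{claim}\label{c:rainbow}
The three parts of a $Y$-cycle lie in distinct bridges.
\end{claim}
\begin{proof}
Let $Y=\{a,b,c\}$, and suppose that the $ab$-part and the $bc$-part lie in the same bridge $K$. Let $P$ be their union. Choose $e\in X\setminus N(K)$ and an $\{a,c,e\}$-cycle $C$. By Proposition~\ref{p:half}, $C$ meets the interior of $P$, so it uses $K$. Only its $ac$-part can lie in $K$. Replacing this part by $P$ gives a longer cycle.
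\end{proof}

For each pair $uv$ in $X$, fix a bridge $K_{uv}$ that maximizes $d_K(u,v)$.

\begin{claim}\label{c:best}
For every triple $Y$, some $Y$-cycle uses $K_{uv}$ for all pairs $uv$ that meet $Y$.
\end{claim}
\begin{proof}
Choose a $Y$-cycle $C$ that maximizes the number of pairs $uv\subseteq Y$ whose part lies in $K_{uv}$. If $u,v\in Y$ and $C$ does not use $K_{uv}$, we can increase this number by replacing the $uv$-part.

Now let $Y=\{u,x,y\}$ and $v\notin Y$, and suppose that $C$ does not use $K_{uv}$. The $x$--$y$ path of $C$ containing $u$, and the $x$--$y$ path containing $v$ in an $\{x,v,y\}$-cycle, are both longer than $L/2$. They cannot form a cycle, so they use a common bridge $K$. Then $v\in N(K)$, and $K$ contains a part of $C$ ending at $u$, say the $ux$-part. Replace this part by a longest $u$--$v$ path in $K_{uv}$ followed by a longest $v$--$x$ path in $K$. By Claim~\ref{c:rainbow} we obtain a cycle. It is longer than $C$, because $d_K(u,v)+d_K(v,x)>d_K(u,x)$ by \eqref{e:tri}.
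\end{proof}

Choose a pair $ab$ in $X$, and define successively
\[
K_1=K_{ab},\quad x_1\notin N(K_1),\quad K_2=K_{ax_1},\quad x_2\notin N(K_2),\quad K_3=K_{x_1x_2},\quad x_3\notin N(K_3),
\]
with $x_1,x_2,x_3\in X$. These three vertices are distinct, and so are the three bridges. The $\{a,x_1,x_2\}$-cycle of Claim~\ref{c:best} uses exactly $K_1,K_2,K_3$. It also uses $K_{x_2x_3}$ and $K_{x_1x_3}$, which forces $K_{x_2x_3}=K_1$ and $K_{x_1x_3}=K_2$.

Let $u\in X\setminus\{x_1,x_2,x_3\}$ and $\{i,j,l\}=\{1,2,3\}$. The $\{u,x_i,x_j\}$-cycle of Claim~\ref{c:best} uses all three bridges. Its $ux_j$-part must lie in $K_i$, its $ux_i$-part in $K_j$, and so its $x_ix_j$-part in $K_l$. In particular, $N(K_i)=X\setminus\{x_i\}$. Adding the lengths of the three such cycles for a fixed $u$, we get
\begin{equation}\label{e:3L}
3L\le\sum_{i=1}^3\bigl(d_{K_i}(u,x_j)+d_{K_i}(u,x_l)+d_{K_i}(x_j,x_l)\bigr),
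\end{equation}
where $\{j,l\}=\{1,2,3\}\setminus\{i\}$. The next claim contradicts \eqref{e:3L}.

\begin{claim}
If $K$ is a component of $G-X$ with $|N(K)|=k$, then $d_K(x,y)+d_K(y,z)+d_K(z,x)<L$ for all distinct $x,y,z\in N(K)$.
\end{claim}
\begin{proof}
Let $C$ be a longest cycle avoiding $K$. No set $S$ of at most $k-1$ vertices separates $N(K)$ from $C$. Indeed, by \eqref{e:avoid} some longest cycle $C'$ has at most one vertex in $S$. It has at least two vertices in $N(K)$ and two in $C$, so the connected graph $C'-S$ meets both.

By Menger's theorem there are $k$ disjoint, possibly trivial, paths from $N(K)$ to $C$. They avoid $K$, and one starts at each vertex of $N(K)$. Take those starting at $x,y,z$ and at a fourth vertex. Their ends cut $C$ into four subpaths. The subpath between the paths from $s$ and from $t$ can be replaced by a detour through $K$, so its length is at least $d_K(s,t)$. Hence $L$ is at least the sum of $d_K$ around some cyclic order of the four vertices. Deleting the fourth vertex decreases this sum strictly, by \eqref{e:tri}.
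\end{proof}
This proves the lemma.
\end{proof}

\section{Proof of the auxiliary lemmas}\label{s:aux}

In this section $(D,B)$ is a neck, $Z=N(D)$, and $X=Z\cup\{f\}$ is a bag with $f\in D$. Bridges refer to $X$. The bridges $K$ with $f\in N(K)$ are the components of $D-f$ and the edges from $f$ to $Z$.

\begin{lemma}\label{l:cap}
If no component of $D-f$ is essential, then $d_D$ is split.
\end{lemma}
\begin{proof}
For $u\in Z$ and a bridge $K$, put $g_K(u)=d_K(u,f)$, or $-\infty$ if this is undefined. Let $m(u)=\max_K g_K(u)$, which is finite. Say that $K$ is \emph{optimal} at $u$ if $g_K(u)=m(u)$, and that $K$ \emph{owns} $u$ if it is the only optimal bridge at $u$. By Proposition~\ref{p:fork},
\begin{equation}\label{e:one}
\text{a $u$--$v$ path through $D$ using only the bridge $K$ is shorter than $g_K(u)+g_K(v)$.}
\end{equation}
Every other $u$--$v$ path through $D$ consists of a $u$--$f$ path and an $f$--$v$ path in distinct bridges. Therefore
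\begin{equation}\label{e:own}
d_D(u,v)\le m(u)+m(v),\ \text{with equality if and only if no bridge owns both $u$ and $v$.}
\end{equation}

Let $K$ be a component of $D-f$, and let $C$ be a longest cycle avoiding $K$. It meets both $D$ and $B$. Let $R$ be a shortest path in $G[D]$ from $f$ to $C$, and let $p$ be its last vertex; possibly $p=f$. Let $y,z$ be the ends of the $Z$-part of $C$ containing $p$. For $x\in\{y,z\}$, let $C_x$ be the $x$--$p$ subpath of this part. Then $C_x\cup R$ is an $x$--$f$ path in a bridge $K'\neq K$. Also, if $x\in N(K)$, we can replace $C_x$ in $C$ by an $x$--$f$ path through $K$ followed by $R$. Hence
\begin{equation}\label{e:dom}
g_K(x)+|R|\le|C_x|\le g_{K'}(x)-|R|\qquad(x\in\{y,z\}).
\end{equation}
So $K$ owns neither $y$ nor $z$. If $K$ owns at least two vertices, then \eqref{e:own} shows that $d_D$ is split by the set of vertices owned by $K$ and its complement.

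It remains to rule out the case in which no bridge owns two vertices. In this case $d_D(u,v)=m(u)+m(v)$ for all pairs. By Proposition~\ref{p:neck}(b),
\begin{equation}\label{e:star}
\text{every path in $G-B$ between distinct $u,v\in Z$ has length at most $m(u)+m(v)$.}
\end{equation}
Appending a longest $f$--$w$ path in an optimal bridge gives the following consequence.
\begin{itemize}
\item[$(*)$] Let $Q$ be a $u$--$f$ path in $G-B$, with $u\in Z$. If some $w\in Z\setminus V(Q)$ has an optimal bridge not used by $Q$, then $|Q|\le m(u)$.
\end{itemize}

By \eqref{e:avoid}, some longest cycle avoids $f$ and has at most three vertices in $Z$. It has a part through $B$ and a part through $D$. If it had only one part through $D$, this would be a longest path through $D$ between its ends, contrary to \eqref{e:one}. So it has exactly two, an $ab$-part $S_1$ and a $bc$-part $S_2$. Their union can be replaced by any $a$--$c$ path through $D$, so
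\[
|S_1|+|S_2|=m(a)+m(c).
\]
Let $K_i$ be the component of $D-f$ containing the interior of $S_i$. Write $g_i=g_{K_i}$, and choose $x_i\in Z\setminus N(K_i)$. If $K_1=K_2$, Proposition~\ref{p:fork}(a) gives an $a$--$f$ path and a $c$--$f$ path, using only $K_1$, of total length greater than $m(a)+m(c)$. This contradicts $(*)$ with $w=x_1$. So $K_1\ne K_2$.

\begin{claim}
No bridge other than $K_1$ and $K_2$ is optimal at any vertex.
\end{claim}
\begin{proof}
Let a third bridge $K$ be optimal at $w$. Suppose that $w\in\{a,b\}$. Join $w$ to $f$ in $K$, join the other vertex of $\{a,b\}$ to $f$ in $K_1$, both by longest paths, and append $S_2$. The resulting $a$--$c$ path has length at least $g_1(a)+g_1(b)+|S_2|>|S_1|+|S_2|$, contrary to \eqref{e:star}. The case $w=c$ is symmetric. If $w\notin\{a,b,c\}$, extend $S_1$ from $b$ to $f$ through $K_2$, and extend $S_2$ from $b$ to $f$ through $K_1$. These two paths have total length greater than $m(a)+m(c)$, contrary to $(*)$.
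\end{proof}

Thus $K_2$ owns $x_1$, $K_1$ owns $x_2$, and both are optimal at every other vertex of $Z$. Now take $C,R,p,y,z$ as in \eqref{e:dom}, for $K=K_1$. We may assume that $z\ne x_1$, so $g_1(z)=m(z)$. Then \eqref{e:dom} shows that $p=f$ and that $C_z$ is a path of length $m(z)$ through $K_2$. If $y\neq x_1$, the same holds for $y$, contrary to \eqref{e:one}. So $y=x_1$.

Suppose that $C$ has an $X$-part $T$ through $K_2$ with ends $s,t\notin\{z,f,x_1\}$, where $m(s)\le m(t)$. Then $T$, a longest $t$--$f$ path through $K_1$, and $C_z$ form an $s$--$z$ path of length $|T|+m(t)+m(z)$, contrary to \eqref{e:star}.

Hence every $X$-part of $C$ through $K_2$ has an end in $\{z,f,x_1\}$. Let $P$ be the union of these parts with $C_z\cup C_y$. Since $C$ also has a part through $B$, $P$ is a path. The vertex $f$ divides it into a $u$--$f$ path $P_u\supseteq C_z$ and a $v$--$f$ path $P_v\supseteq C_y$. Here $u\ne x_1$ and $x_2\notin V(P)$. The rest of $C$ avoids $K_1$, $K_2$ and $f$. So we may replace $P$ by a longest $u$--$f$ path through $K_1$ and a longest $f$--$v$ path through $K_2$, and therefore
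\[
|P|\ge m(u)+m(v).
\]
On the other hand, $(*)$ with $w=x_2$ applies to every $u$--$f$ path and every $v$--$f$ path in $P\cup G[K_2]$. If $P_v$ meets $K_2$, Proposition~\ref{p:fork}(b) then gives $|P|<m(u)+m(v)$. Otherwise $v=x_1$ and $P_v$ lies in a single bridge other than $K_2$. Then $|P_v|<m(v)$ and $|P_u|\le m(u)$. In both cases we have a contradiction.
\end{proof}

\begin{lemma}\label{l:step}
Let $D'$ be an essential component of $D-f$. Then $D'$ belongs to a neck $(D',B')$. If $d_{D'}$ is split, then so is $d_D$.
\end{lemma}
\begin{proof}
By Proposition~\ref{p:neck}(a), $N(D')=X\setminus\{h\}$ for some $h\in Z$. The component $B'$ of $G-N(D')$ containing $B$ is an essential piece, and it contains $h$. By Proposition~\ref{p:neck}(a) again, $(D',B')$ is a neck.

Write $\alpha=d_D$, $\alpha'=d_{D'}$, $\beta=d_B=L-\alpha$ and $\beta'=d_{B'}=L-\alpha'$. Let $\gamma(x,y)$ be the maximum of $d_K(x,y)$ over the bridges $K\ne B,D'$, or $-\infty$ if there is none. For distinct $u,v\in Z_0:=X\setminus\{f,h\}$, we have
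\begin{align}
\alpha(u,h)&=\alpha'(u,f)+\gamma(f,h),\label{e:a1}\\
\alpha(u,v)&=\max\{\alpha'(u,v),\ \alpha'(u,f)+\gamma(f,v),\ \alpha'(v,f)+\gamma(f,u)\},\label{e:a2}\\
\beta'(u,v)&=\max\{\beta(u,v),\ \beta(u,h)+\gamma(h,v),\ \beta(v,h)+\gamma(h,u)\}.\label{e:a3}
\end{align}
Indeed, each finite term on the right of \eqref{e:a1} or \eqref{e:a2} is the length of a path through $D$. Conversely, a longest path through $D$ between two vertices of $Z$ extends through $B$ to a longest cycle, so it meets $D'$. If it ends at $h\notin N(D')$, it has the form in \eqref{e:a1}. If its ends are $u$ and $v$, either it has the form of one of the last two terms in \eqref{e:a2}, or it uses only $D'$. In the latter case it lies in $G-B'$, so its length is at most $\alpha'(u,v)$. Exchanging the roles of $(D,D',f)$ and $(B',B,h)$ gives \eqref{e:a3}.

Put $p_u=\alpha'(u,f)$, $s_u=\gamma(f,u)-p_u$ and $t_u=\gamma(f,h)-\gamma(h,u)-p_u$. Define
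\[
\varphi(u,v)=\alpha(u,v)-p_u-p_v,\qquad \varphi'(u,v)=\alpha'(u,v)-p_u-p_v,\qquad \varphi(u,h)=\varphi'(u,f)=0 .
\]
Subtracting a function of the form $c(u)+c(v)$ does not affect being split. So, in view of \eqref{e:a1}, we may work with $\varphi$ and $\varphi'$ instead of $\alpha$ and $\alpha'$. Equations \eqref{e:a1}--\eqref{e:a3} give
\[
\varphi(u,v)=\max\{\varphi'(u,v),s_u,s_v\},\qquad \varphi'(u,v)=\min\{\varphi(u,v),t_u,t_v\}.
\]

Suppose that $\varphi'$ is split by $(Z_1,Y\cup\{f\})$, where $Y\subseteq Z_0$. We show that $\varphi$ is split by $(Z_1,Y\cup\{h\})$. Let $a,b\in Z_1$ be distinct and $y\in Y$. The quadruple $a,b,y,f$ gives $\varphi'(a,b)<\varphi'(a,y)=\varphi'(b,y)$. So $c_y:=\varphi'(a,y)$ does not depend on $a$. Since $t_a,t_b\ge c_y>\varphi'(a,b)$, we get $\varphi(a,b)=\varphi'(a,b)$. Hence $s_a\le\varphi(a,b)<c_y$, and
\[
\varphi(a,y)=c^*_y:=\max\{c_y,s_y\}>\varphi(a,b)\qquad\text{for every }a\in Z_1 .
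\]
This settles the quadruples $a,b,y,h$. For distinct $y,z\in Y$, it remains to check that $\varphi(a,b)+\varphi(y,z)<c_y^*+c_z^*$. If $\varphi(y,z)=\varphi'(y,z)$, this holds because $\varphi'$ is split. Otherwise $\varphi(y,z)$ equals $s_y\le c_y^*$ or $s_z\le c_z^*$, and the last display applies.
\end{proof}

\section{Lower bounds}\label{s:lower}

\subsection{Treewidth four and five}

The next construction applies Gr\"unbaum's device of inserting vertex-deleted Petersen graphs \cite{Gr} to a suitably subdivided prism.

\begin{theorem}\label{t:small}
We have $\lambda(4)=2$ and $\lambda(5)=3$.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{t:upper}. The Petersen graph has treewidth four and is not Hamiltonian, but deleting any vertex makes it Hamiltonian. So $\lambda(4)\ge2$.

Consider the pentagonal prism. Give weight $12$ to its five rungs and weight $8$ to its ten side edges, which form five parallel pairs. A cycle uses the same number of edges, modulo two, from every pair. If this number is odd, the cycle has five side edges and at most four rungs. Otherwise it has two rungs and at most eight side edges. So the maximum weight is $88$, and it is attained in two ways:
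\begin{itemize}
\item[(I)] for each rung, by two cycles using all other rungs, which have complementary sets of side edges and miss one end of that rung each;
\item[(II)] for each parallel pair, by the cycle using all other side edges and the two rungs adjacent to that pair.
\end{itemize}
Every vertex is missed by a cycle of type (I). Any two edges are missed by a heaviest cycle as well. For two rungs or a parallel pair, use type (II). For a rung and a side edge, use type (I). For side edges $e,e'$ in different pairs, use a cycle of type (I) missing $e$. Moving its omitted rung from one of the two stretches between these pair positions to the other changes whether it uses $e'$.

Let $\Pi$ be the Petersen graph and $v$ one of its vertices. Obtain $G$ by replacing each vertex of the prism by a copy of $\Pi-v$, with the three incident edges attached to the three neighbors of $v$, and subdividing each rung into five edges. This graph is 2-connected. A cycle not contained in one copy crosses each copy at most once. The longest crossings have seven edges, and exist between any two neighbors of $v$. Hence the longest cycles of $G$ are the heaviest cycles of the prism with longest crossings inserted.

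If $x$ lies in a copy, a Hamiltonian cycle of $\Pi-x$ omits an edge at $v$, and we let $e(x)$ be the corresponding edge of the prism. If $x$ subdivides a rung, let $e(x)$ be that rung. Every heaviest cycle missing $e(x)$ lifts to a longest cycle missing $x$. Given $x$ and $y$, take a heaviest cycle missing their common copy if they have one, and missing $e(x)$ and $e(y)$ otherwise. This shows that $\lct(G)\ge3$.

Finally, represent each edge of the prism by one of its two ends in $G$. Let $c_i$ represent the $i$th rung, and let $a_i,b_i$ represent the pair preceding it, with indices modulo five. Form a path of bags
\[
\{a_0,b_0,a_i,b_i,c_i,a_{i+1}\},\quad \{a_0,b_0,a_{i+1},b_i,c_i,b_{i+1}\}\qquad(i=0,\dots,4).
\]
For each copy, attach a bag with its three representatives and its three neighbors of $v$. The rest of the copy is a hexagon, which needs three vertices at a time besides those neighbors. The subdivided rungs need only bags of size three. So $\tw(G)\le5$.
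\end{proof}

\subsection{A linear lower bound}

\begin{theorem}\label{t:linear}
For every $r\ge1$ there is a 2-connected graph $G$ with $\tw(G)\le16r+87$ and $\lct(G)>r$. Consequently, $\lambda(k)>k/16-6$ for all $k\ge3$.
\end{theorem}

We work with positive rational edge weights, and remove them at the end. Fix $r$, and put $q=2r+11$ and $m=r+4$.

A \emph{gadget} is a weighted graph with two disjoint sets of $2q$ \emph{terminals}, called its \emph{sides}. We require it to have a tree decomposition with bags of size at most $8q$, one of which contains all terminals. Each gadget is declared \emph{even} or \emph{odd}. Two distinct terminals form a \emph{regular pair} if they lie on the same side of an even gadget, or on different sides of an odd gadget. A \emph{traversal} is a nonempty set of disjoint paths, each joining two distinct terminals. It is \emph{regular} if it is a single path joining a regular pair, and \emph{irregular} otherwise. A gadget is \emph{$j$-robust with value $w$} if:
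\begin{itemize}
\item[(R1)] regular traversals have weight at most $w$, and irregular ones have weight less than $w$;
\item[(R2)] for every regular pair $x,x'$ and every set $S$ of at most $j$ other vertices, some $x$--$x'$ path of weight $w$ avoids $S$.
\end{itemize}

\begin{lemma}\label{l:gadget}
For $0\le j\le r$, there are $j$-robust gadgets of both parities.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Take an $r$-robust odd gadget with value $w$, whose irregular traversals have weight at most $w-\gamma$, where $\gamma>0$. Arrange $t\ge3$ copies in a ring, where $tw$ exceeds the total weight of one copy. Join the second side of each copy to the first side of the next by a perfect matching, with edge weights $\eta=\gamma/(2q)$. The resulting graph has a tree decomposition with bags of size at most $8q$: for the $i$th copy, use a bag consisting of its terminals and the first sides of copies $1$ and $i+1$.

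A cycle not contained in one copy meets each copy in a traversal or not at all. Charging half of each matching edge to each of its ends, we see that its weight is at most $t(w+\eta)$. By (R2), any choice of one edge from each matching extends to a cycle of this weight. Since each matching has more than $r$ edges, such a cycle can also be chosen to avoid any $r$ given vertices. Moreover, all matching edges lie in one block, which therefore contains all heaviest cycles.

Take this block, scale the weights to integers, and replace each edge by a path of that length. A subdividing vertex is avoided whenever an end of its edge is. The resulting graph has $\lct>r$ and treewidth at most $8q-1=16r+87$. For $k\ge103$ take $r=\lfloor(k-87)/16\rfloor$. For smaller $k$ we have $k/16-6<1$.
\end{proof}

In the induction step of Lemma~\ref{l:gadget}, many smaller gadgets are strung together on connecting vertices. There are $r$ more of these than needed, so any $r$ can be avoided. Alternatively, the whole surplus, plus what is freed by omitting two small gadgets, can be spent on a long row of tiny bonuses that exactly repays the loss. The idea of repaying an omitted part by many small gains appears in the construction of Wang and Zhao \cite{WZ}. Our initial even gadget is the theta-shaped graph that they also use.

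\begin{proof}[Proof of Lemma~\ref{l:gadget}]
We use induction on $j$. For an odd $0$-robust gadget, take an edge $p_1p_2$ of weight $3$, and join side $i$ to $p_i$ by edges of weight $1$. Its value is $5$.

For an even one, take edges $aa',bb',cc'$ of weight $20$ and edges $ab,bc,a'b',b'c'$ of weight $1$. Join the first side to $a$ and $c'$, and the second side to $c$ and $a'$, by edges of weight $1$. A traversal missing a heavy edge has weight at most $52$. One containing all three heavy edges contains $aa'b'bcc'$ or $cc'b'baa'$, so it is regular and has weight $64$. Thus the value is $64$.

\medskip\noindent\textbf{The construction.}
Let $j<r$. Take $j$-robust gadgets of both parities, scaled to have the same value $w$. Let $\gamma>0$ be such that their irregular traversals have weight at most $w-\gamma$. Put $\mu=\gamma/(12q+5)$ and $v=w+4\mu$. Choose an integer $N\ge2v/\mu$, and put $\varepsilon=2v/N\le\mu$. We build a $(j+1)$-robust gadget $\Gamma$ of prescribed parity.

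Let $H$ be a path, whose vertices we call \emph{stations}. Every fifth station, including both ends of $H$, is \emph{active}. The subpaths between consecutive active stations are \emph{segments}. From left to right, the active stations are:
\[
\text{those of the left \emph{wire},\quad the \emph{root} $o_1$,\quad a station $o_2$,\quad $4q$ \emph{gates},\quad those of the right wire.}
\]
Half of the gates are assigned to $o_1$ and half to $o_2$. Each wire is a sequence of $N$ \emph{cells}. A cell consists of $2m$ consecutive active stations, named $b_1,\dots,b_m,a_m,\dots,a_1$ in order away from the root. Each edge of $H$ has a \emph{near} end and a \emph{far} end, as seen from the root.

We use the following copies of the $j$-robust gadgets, called \emph{units}. Let $n$ be their number.
\begin{itemize}
\item Each edge of $H$ carries four \emph{links}, which are odd gadgets. If $\Gamma$ is to be odd, each edge between $o_1$ and $o_2$ carries a fifth link.
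\item Each edge of $H$ carries $2r+4$ \emph{fillers}, which are even gadgets.
\item A \emph{switch} is an odd gadget with two associated stations, its \emph{home} and its \emph{target}. Each gate is the home of two switches, whose target is the assigned station $o_i$. In each cell, $a_i$ is the home of two switches, with targets $b_i$ and $b_{i+1}$ (indices modulo $m$). Thus the $2m$ switches of a cell form a cycle on its stations. One of them is \emph{marked}.
\end{itemize}

A \emph{configuration} turns units into edges of a multigraph on the stations. A link joins the two ends of its edge. A filler is a loop at one end of its edge. A switch is either \emph{at home}, a loop at its home, or \emph{away}, joining its home to its target. In the \emph{default} configuration all switches are at home, and each edge of $H$ has two fillers at its near end and $2r+2$ at its far end. The \emph{default degree} of a station is its degree in this multigraph, with two extra incidences added: both at $o_1$ if $\Gamma$ is even, and one at each of $o_1,o_2$ if $\Gamma$ is odd. All default degrees are even.

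For each station $s$, take an independent set $V_s$ whose size is half the default degree of $s$, increased by $r$ if $s=o_1$. Then $|V_s|\le q$. To \emph{attach} a side of a unit to $s$ is to join each vertex of $V_s$ to its own terminal on that side. No terminal receives more than one such edge. Attach the two sides of each link and each filler to the two ends of its edge. Attach one side of each switch to its home, and the other side to both its home and its target. Attaching edges have weight $2\mu$, with two exceptions. Those between a marked switch and its target have weight $2\mu+\varepsilon$, and those between a gate switch and its target have weight $\mu$.

This defines $\Gamma$. Its terminals are one vertex from $V_s$ for each gate $s$, and side $i$ corresponds to the gates assigned to $o_i$. We will show that its value is
\[
W=nv-2\mu .
\]

\noindent\textbf{The width.}
The graph $H$, with an edge added between the home and the target of each switch, has a tree decomposition with bags of size at most four. For a cell, use $\{b_1,b_i,a_i,b_{i+1}\}$ and $\{b_1,a_i,b_{i+1},a_{i+1}\}$ for $1\le i<m$. For the gates, use $o_1,o_2$ with two consecutive gates. The inactive stations only subdivide edges. Replace each station $s$ by $V_s$, and add the $4q$ terminals of $\Gamma$ to every bag. Join the decomposition of each unit to this one through a bag containing its terminals and the sets $V_s$ of its two stations. All bags have size at most $8q$.

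\medskip\noindent\textbf{Proof of (R1).}
Let $\mathcal P$ be a traversal of $\Gamma$. A terminal of a unit has at most one neighbor outside that unit. So each unit is either \emph{missed} by $\mathcal P$ or meets it in a traversal of the unit, and we call the unit regular or irregular accordingly. A regular unit determines an edge, as in a configuration. Let $\sigma$ units be missed and $I$ be irregular.

Counting attaching edges, a regular unit contributes at most $v$ to the weight of $\mathcal P$. This bound becomes $v+\varepsilon$ for a marked switch that is away, and $v-\mu$ for a gate switch that is away. An irregular unit contributes at most $w-\gamma+12q\mu<v-5\mu$. If $\sigma\ge5$, the weight is at most $(n-5)v+2N\varepsilon=(n-1)v<W$. So assume that $\sigma\le4$.

Let $\deg(s)$ count the edges of $\mathcal P$ incident with $V_s$ and the ends of paths of $\mathcal P$ in $V_s$. This number is even and at most $2|V_s|$. Call a segment \emph{clean} if it carries no irregular unit. By parity at its four inner stations, the numbers of missed links on the five edges of a clean segment are congruent modulo two. Since $\sigma\le4$, they are all even.

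Call a cell \emph{clean} if none of its switches is irregular and all segments incident with its stations are clean. At most $2I$ cells are not clean. At each station of a clean cell, an even number of the two incident switches are away. So either none of its switches is away, or all are. In the latter case we say that the cell is \emph{on}.

Suppose that a cell is on. Take an edge $e$ of $H$ between its stations $b_m$ and $a_m$, and sum $\deg(s)$ over the component of $H-e$ containing the root. Compare this with the sum of the default degrees there. The at least two ends of paths of $\mathcal P$ make up for the two extra incidences. The switches of the cell add $2m$. The fillers on $e$ remove at most $4$, and the missed units remove at most $2\sigma$ more. The sum can exceed the default by at most $2r$. Hence $2m-4-2\sigma\le2r$, that is, $\sigma\ge2$.

If both wires had a cell that is on, the same count between two such edges would give $2(2m-4)-2\sigma\le2r$. This means $\sigma\ge r+4\ge5$, which we excluded. So at most $N$ cells are on, and their total bonus is at most $\sigma v$. If $A$ gate switches are away, the weight of $\mathcal P$ is therefore at most
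\[
(n-\sigma)v+\sigma v+2I\varepsilon-5I\mu-A\mu\le nv-(3I+A)\mu .
\]
If $I\ge1$, this is less than $W$.

Let $I=0$. By parity, exactly one switch is away at each gate containing an end of a path of $\mathcal P$, and an even number are away at every other gate. So $A\ge2$, and $A\ge4$ if $\mathcal P$ has more than one path. Finally, parity at $o_2$ shows that the number of ends on side $2$ is odd exactly when $\Gamma$ is odd. So if $\mathcal P$ is a single path, it is regular. This proves (R1).

\medskip\noindent\textbf{Proof of (R2).}
Let $x,x'$ be a regular pair, and let $S$ be a set of at most $j+1\le r$ other vertices. Start with the default configuration, and send one switch away at each of the gates of $x$ and $x'$. Count one extra incidence at each of these two gates, in place of those at $o_1,o_2$. Every station then has its default degree, with one exception. If $\Gamma$ is even and $x,x'$ lie on side $2$, two incidences have moved from $o_1$ to $o_2$.

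We will \emph{reserve} a set $F$ of station vertices, which the path must not use. The \emph{excess} of a station $s$ is half its degree minus $|V_s\setminus F|$. While $F=\emptyset$, the total excess is $-r$. For an edge $e$ of $H$, let $\phi(e)$ be the total excess of the stations beyond $e$. To \emph{balance} a configuration, move $\phi(e)$ fillers of each edge $e$ from its far end to its near end, or $-\phi(e)$ the other way if $\phi(e)<0$. If there are enough fillers, this leaves excess zero at all stations except the root, which receives the total excess.

\smallskip\noindent\emph{Case 1: $S$ is not contained in one unit.}
Then every unit contains at most $j$ vertices of $S$. Reserve each station vertex, other than $x$ and $x'$, that is in $S$ or is adjacent to a unit terminal in $S$. Then $|F|\le r$ and $0\le\phi(e)\le r+1$. So we can balance, and afterwards no excess is positive. At least $r+1$ fillers remain at each gate. At each of the gates of $x$ and $x'$, choose one that is disjoint from $S$.

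\smallskip\noindent\emph{Case 2: $S$ is contained in a unit $U$.}
We delete $U$ and one more unit. If $U$ is a link, delete another link on the same edge. If $U$ is a filler or a switch, we may assume, by interchanging parallel units, that it is a loop at the far end of its edge or at its home, respectively. Then delete another loop at that station, namely a filler whose edge has its far end there.

In the wire on the opposite side of the root from $U$, send all switches away, and reserve $m-2$ vertices of the last station. In that wire, sending the switches away raises the excess of each $b_i$ by one and lowers that of each $a_i$ by one. Hence $-2\le\phi(e)\le m-1\le2r+2$ on that side of the root, while $-2\le\phi(e)\le1$ on the side of $U$. The total excess is $-r-2+(m-2)=0$. So again we can balance, leaving no positive excess.

\smallskip
In both cases the multigraph is connected, because every edge of $H$ retains at least two links. Its only vertices of odd degree, not counting the extra incidences, are the gates of $x$ and $x'$. Take an Euler trail between them. In Case~1, let it begin and end with the two chosen loops. The trail visits each station $s$ at most $|V_s\setminus F|$ times. Assign distinct vertices of $V_s\setminus F$ to these visits, with $x$ first and $x'$ last.

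Each unit on the trail must now be crossed between a regular pair of terminals outside $S$, and it contains at most $j$ vertices of $S$. By induction, it can be crossed by a path of weight $w$ avoiding $S$. We obtain an $x$--$x'$ path avoiding $S$. Its weight is $nv-2\mu$ in Case~1 and $(n-2)v+N\varepsilon-2\mu$ in Case~2. Both are equal to $W$.
\end{proof}

\section{Concluding remarks}\label{s:end}

We have shown that $\lambda(k)=\Theta(k)$, and that $\lambda(k)=k-2$ for $k=3,4,5$. The lower bound carries over to paths. Attach a very heavy pendant edge, always of the same weight, to each terminal of an $r$-robust odd gadget, and keep the component containing the terminals. A heaviest path consists of two pendant edges and a regular traversal of maximum weight, and it can be chosen to avoid any $r$ vertices. Hence the theorem of Cerioli et al.\ \cite{C}, that $k$ vertices meet all longest paths of a connected partial $k$-tree, is also optimal up to a constant factor.

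We have not determined $\lambda(k)$ for $k\ge6$, and we made no attempt to optimize the constant $1/16$.

\begin{question}
Is $\lambda(6)$ equal to $3$ or to $4$? Is there a constant $c<1$ such that $\lambda(k)\le ck$ for all large $k$?
\end{question}

\end{document}
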